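\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cdbc}[1]{D^b_c(#1)}
\newcommand{\cplx}[1]{{\mathcal #1}^{\scriptscriptstyle\bullet}}
\newcommand{\dcplx}[1]{{\mathcal #1}^{\scriptscriptstyle\bullet\vee}}
\newcommand{\lotimes}{\stackrel{\mathbf L}{\otimes}}
\newcommand{\SHom}{{\mathcal{H}om}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

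\begin{document}
\title[A TRACE PROOF OF THE BONDAL-ORLOV CRITERION]{A TRACE PROOF OF THE
BONDAL-ORLOV CRITERION FOR GORENSTEIN SCHEMES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hern\'andez Ruip\'erez, L\'opez
Mart\'{\i}n and Sancho de Salas which characterises the fully faithful integral
functors between projective Gorenstein schemes in characteristic zero by the
strong simplicity of their kernels. The deformation theory of the earlier proofs
is replaced by the trace of an endomorphism of a vector bundle. The argument
needs no convolution of kernels, depth estimates or Hilbert schemes, and it
treats smooth and singular points alike. It remains valid in characteristic $p$
when a certain rank is prime to $p$.
\end{abstract}
\maketitle

{\small \tableofcontents }

\section*{Introduction}

The usual way to recognise a fully faithful integral functor $\Phi$ is to look
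at its effect on points. For smooth projective varieties in characteristic zero,
Bondal and Orlov \cite{BO95} showed that it is enough for the objects
$\Phi(\cO_x)$ to be simple, mutually orthogonal, and without self-extensions in
degrees outside the range from $0$ to the dimension of the source. On a singular
variety even the identity functor fails this test. Hern\'andez Ruip\'erez,
L\'opez Mart\'{\i}n and Sancho de Salas \cite{HLS07} found a substitute, in
which the vanishing conditions are imposed on locally complete intersection zero
cycles. They call the resulting property of the kernel strong simplicity
(Definition \ref{d:simple}). The purpose of this paper is to give a simpler
proof of their criterion.

\begin{thm*}[Theorem \ref{t:main}]
Let $X$ and $Y$ be projective schemes over an algebraically closed field of
characteristic zero, with $X$ integral and Cohen-Macaulay. Suppose that
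$\cplx K\in\cdbc{X\times Y}$ has finite projective dimension over each factor.
The integral functor $\Phi\colon\cdbc X\to\cdbc Y$ with kernel $\cplx K$ is
fully faithful if and only if $\cplx K$ is strongly simple over $X$.
\end{thm*}

For $X$ and $Y$ Gorenstein this is \cite[Thm.~1.22]{HLS07}. It is known that the
Gorenstein hypothesis can be relaxed: with slightly different vanishing
conditions, and with $Y$ only proper, the criterion is proved for Cohen-Macaulay
$X$ in \cite{HLS09} and for arbitrary singularities in \cite{San07}.

The proofs known to us begin by writing an adjoint of $\Phi$ as an integral
functor, so that its composition with $\Phi$ has a kernel on $X\times X$. They
then have two tasks. The first is to show that this kernel is a sheaf supported
on the diagonal. In \cite{BO95,HLS07,San07} this is done with spectral sequences
and bounds on the codimension of the loci where the depth of a sheaf drops, and
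in \cite{Par16} with generic vanishing. The second task, which is where the
characteristic matters, is to exclude a thickened diagonal. Bondal and Orlov
integrate a connection along a formal curve. Bridgeland \cite{Bri99} maps $X$ to
a Hilbert scheme and deduces that a Kodaira-Spencer map is injective at a
general point. His argument is invoked in \cite{Par16} and, on the smooth locus,
in \cite{HLS07}, and it is adapted to stacks in \cite{LP19,HP24}.

Our proof never passes to $X\times X$. Let $T$ be the composition of $\Phi$ with
its right adjoint. A Koszul complex and two long exact sequences show that
$T(\cO_x)$ is a sheaf supported at $x$, and its length $r$ turns out to be the
rank of a vector bundle on $X$. The main observation (Lemma \ref{l:trace}) is
that, for any subscheme $W$ supported at a point, \emph{a function $f$ acts on
$T(\cO_W)$ with trace $r f_{\vert W}$ over $\cO_W$}. This is obvious when $W$ is
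a reduced point, and it follows for all $W$ because $X$ is reduced. If $r>1$,
the simplicity of $\Phi(\cO_x)$ produces a tangent vector at $x$ along which all
these traces are constant. Hence $r=0$ in the base field, which is absurd. So
$r=1$, and the theorem follows formally.

Several ingredients come from earlier work. The plan of studying the images of
points under $\Phi$ followed by an adjoint, and of testing them to first order,
goes back to \cite{BO95,Bri99}. The reduction to an equality $r=1$ for the right
adjoint appears in \cite{HLS09,San07}. Our last step is the spanning class
argument of \cite[\S2]{Bri99}, carried out with a left adjoint defined only on
perfect complexes, that is, a pseudo-adjoint in the sense of Ballard
\cite{Bal11}. The contents of Section \ref{s:functors} are standard (compare
\cite[\S1.2]{HLS07} and \cite{Riz15}), and we prove them to keep the paper
self-contained. What we believe to be new is the use of the trace formula, which
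may be seen as a linear substitute for the Hilbert-Chow morphism, and the direct
passage from zero cycles to points in Proposition \ref{p:points}. Both are in
Section \ref{s:criterion}.

\medskip

Throughout, $X$ and $Y$ are projective schemes over an algebraically closed
field $k$, of arbitrary characteristic unless we say otherwise. Points are
closed, $\cO_x$ is the skyscraper sheaf at $x$, and functors are $k$-linear. We
write $D(X)$ for the derived category of complexes with quasi-coherent
cohomology, with the usual superscripts for boundedness and the subscript $c$
for coherent cohomology. A sheaf is regarded as a complex in degree zero. A
complex $\cplx P$ is \emph{perfect} if it is locally quasi-isomorphic to a
bounded complex of free modules of finite rank, and $\dcplx P$ then denotes its
derived dual.

\section{Integral functors on projective schemes}\label{s:functors}

\subsection{Preliminary results}

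We take for granted the following general facts about a morphism $g$ of
projective schemes. The functor $\bR g_\ast$ preserves $D^b_c$ and $D^-_c$,
satisfies the projection formula
$\bR g_\ast(\cplx E\lotimes\mathbf Lg^\ast\cplx F)\simeq
\bR g_\ast\cplx E\lotimes\cplx F$, and has a right adjoint $g^!$ which sends
$D^b_c$ to $D^+_c$ \cite{Hart66,Nee96}. We also need two elementary local
lemmas.

\begin{lem}\label{l:minimal}
Let $\cplx E\in\cdbc X$.
\begin{enumerate}
\item If for each $x$ one has $\Hom^i(\cplx E,\cO_x)=0$ for $i\gg0$, then
$\cplx E$ is perfect.
\item If for each $x$ one has $\Hom^i(\cplx E,\cO_x)=0$ for $i\ne0$, then
$\cplx E$ is a locally free sheaf, of rank $\dim\Hom(\cplx E,\cO_x)$ at $x$. In
particular, $\cplx E=0$ if the groups vanish for $i=0$ too.
\end{enumerate}
\end{lem}

\begin{proof}
The stalk $\cplx E_x$ has a minimal free resolution over $\cO_{X,x}$. Its
differentials vanish modulo the maximal ideal, so its term of degree $-i$ has
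rank $\dim\Hom^i(\cplx E,\cO_x)$. The resolution is therefore bounded in case
(1) and concentrated in degree zero in case (2). By coherence it extends to a
resolution of $\cplx E$ on a neighbourhood of $x$.
\end{proof}

\begin{lem}\label{l:koszul}
Let $A$ be a noetherian local ring and $C$ the Koszul complex, in degrees
$-n,\dots,0$, of elements $f_1,\dots,f_n$ of the maximal ideal. Let $E$ be a
complex with finitely generated cohomology modules, and suppose that
$H^i(E)\neq0$. Then $\Hom^{i+n}_A(C,E)\neq0$. If all the cohomology modules of
$E$ have finite length, then also $\Hom^i_A(C,E)\ne0$.
\end{lem}

\begin{proof}
For $n=1$ there are exact sequences
$$
0\to H^{j-1}(E)/f_1H^{j-1}(E)\to\Hom^j_A(C,E)\to
\ker\bigl(f_1\colon H^j(E)\to H^j(E)\bigr)\to0\,.
$$
The left term is non-zero for $j=i+1$ by Nakayama's lemma. In the finite length
case $f_1$ is nilpotent on $H^i(E)$, so the right term is non-zero for $j=i$.
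The sequences also show that the complex $\Hom^\bullet_A(C,E)$ inherits the
finiteness hypotheses on $E$. The general case follows by iteration, since $C$
is the tensor product of the Koszul complexes of the $f_j$.
\end{proof}

Suppose that $X$ is integral of dimension $m$. An \emph{l.c.i.~zero cycle} at
$x$ is a closed subscheme $Z$ supported at $x$ whose ideal in $\cO_{X,x}$ is
generated by a regular sequence $f_1,\dots,f_m$. If $X$ is Cohen-Macaulay, any
system of parameters defines one. The Koszul complex $C$ of the sequence
resolves $\cO_Z$ at $x$. Hence $\cO_Z$ is perfect, and for $\cplx E\in\cdbc X$,
\begin{equation}\label{e:local}
\Hom^i(\cO_Z,\cplx E)\simeq\Hom^i_{\cO_{X,x}}(C,\cplx E_x)\,.
\end{equation}

\subsection{Adjoints}

Let $\pi_X$ and $\pi_Y$ be the projections of $X\times Y$. Following
\cite{HLS07}, we say that $\cplx K\in\cdbc{X\times Y}$ has \emph{finite
projective dimension over $Y$} when $\bR\SHom(\cplx K,\pi_Y^!\cplx G)$ is
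bounded for all $\cplx G\in D^b(Y)$, and similarly over $X$. For the rest of the
paper we fix a kernel $\cplx K$ with both properties. It defines integral
functors in the two directions,
$$
\Phi(\cplx F)=\bR\pi_{Y\ast}(\pi_X^\ast\cplx F\lotimes\cplx K)\,,\qquad
\Psi(\cplx G)=\bR\pi_{X\ast}(\pi_Y^\ast\cplx G\lotimes\cplx K)\,.
$$

\begin{prop}\label{p:adjoints}
The functor $\Phi$ maps $\cdbc X$ to $\cdbc Y$ and has a right adjoint
$H\colon\cdbc Y\to\cdbc X$. Put $T=H\circ\Phi$. There are a functor $S$ from
perfect complexes on $X$ to perfect complexes on $X$ and isomorphisms
\begin{equation}\label{e:adj}
\Hom(S\cplx P,\cplx F)\simeq\Hom(\Phi\cplx P,\Phi\cplx F)\simeq
\Hom(\cplx P,T\cplx F)\,,
\end{equation}
natural in the perfect complex $\cplx P$ and in $\cplx F\in\cdbc X$.
\end{prop}

\begin{proof}
For $\cplx G\in\cdbc Y$, the complex
$H\cplx G=\bR\pi_{X\ast}\bR\SHom(\cplx K,\pi_Y^!\cplx G)$ has coherent
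cohomology, and it is bounded by the hypothesis on $\cplx K$. The standard
adjunctions give $\Hom(\Phi\cplx F,\cplx G)\simeq\Hom(\cplx F,H\cplx G)$.

If $\cplx P$ is perfect, then $\Phi\cplx P\in\cdbc Y$, and
$\Hom^i(\Phi\cplx P,\cO_y)\simeq\Hom^i(\cplx P,H\cO_y)$ vanishes for $i\gg0$. By
Lemma \ref{l:minimal}, $\Phi$ preserves perfect complexes. By symmetry so does
$\Psi$. Thus for $\cplx Q$ perfect on $Y$ the complex
$G\cplx Q=\Psi(\dcplx Q)^\vee$ is perfect, and the projection formulas for
$\pi_Y$ and $\pi_X$ give
\begin{equation}\label{e:left}
\Hom^i(\cplx Q,\Phi\cplx F)\simeq
\mathbb H^i(X\times Y,\pi_Y^\ast\dcplx Q\lotimes\cplx K\lotimes
\pi_X^\ast\cplx F)\simeq\Hom^i(G\cplx Q,\cplx F)\,.
\end{equation}
This proves \eqref{e:adj} with $S=G\circ\Phi$.

It remains to see that $\Phi\cplx F\in D^-_c(Y)$ is bounded below for
$\cplx F\in\cdbc X$. Embed $Y$ in $\mathbb P^n$. By \eqref{e:left} there is an
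integer $a$ such that $\Hom^i(\cO_Y(-j),\Phi\cplx F)=0$ for $i<a$ and
$0\le j\le n$. Given $y\in Y$, let $\cplx C$ be the Koszul complex on $Y$ of $n$
linear forms which cut out $y$ in $\mathbb P^n$. Its term of degree $-j$ is a
sum of copies of $\cO_Y(-j)$, so $\Hom^i(\cplx C,\Phi\cplx F)=0$ for $i<a$. As
$\cplx C$ is exact away from $y$, these groups can be computed on the stalks at
$y$. Lemma \ref{l:koszul} gives $\calH^i(\Phi\cplx F)_y=0$ for $i<a-n$, and this
bound does not depend on $y$.
\end{proof}

\section{Fully faithful integral functors}\label{s:criterion}

In this section $X$ is integral of dimension $m$, and $\Phi$, $H$, $S$, $T$ are
as in Proposition \ref{p:adjoints}.

\subsection{Strongly simple objects}

\begin{defn}[{\cite[Def.~1.19]{HLS07}}]\label{d:simple}
The kernel $\cplx K$ is \emph{strongly simple} over $X$ when:
\begin{enumerate}
\item one can choose an l.c.i.~zero cycle $Z_x$ at each point $x\in X$ so that
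$$
\Hom^i(\Phi\cO_{Z_{x'}},\Phi\cO_{Z_x})\neq0\quad\text{implies}\quad
x'=x\ \text{ and }\ 0\le i\le m\,;
$$
\item $\Hom(\Phi\cO_x,\Phi\cO_x)=k$ for all points $x\in X$.
\end{enumerate}
\end{defn}

\begin{prop}\label{p:points}
Assume condition (1) of Definition \ref{d:simple}.
\begin{enumerate}
\item If $\cF$ is a coherent sheaf supported at a point $x$, then so is $T\cF$
(possibly zero).
\item The length $r$ of $T\cO_x$ does not depend on $x$, and $S\calL$ is a
locally free sheaf of rank $r$ for every line bundle $\calL$ on $X$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We start with $\cplx E=T\cO_{Z_x}$. By adjunction,
$\Hom^i(\cO_{Z_{x'}},\cplx E)$ can be non-zero only for $x'=x$ and
$0\le i\le m$. By \eqref{e:local} and Lemma \ref{l:koszul}, the cohomology
sheaves of $\cplx E$ vanish away from $x$, and hence have finite length. If
$\calH^i(\cplx E)\ne0$, the same lemma now gives $i+m\le m$ and $i\ge0$. So
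$\cplx E$ is a sheaf supported at $x$.

Next we treat $T\cO_x$, which we may assume to be non-zero. Let $a$ and $b$ be
the lowest and highest degrees in which it has cohomology. By induction on the
length, $T\cF$ has cohomology only in degrees $a,\dots,b$ for every coherent
sheaf $\cF$ supported at $x$. Apply this to the cokernel of an injection
$\cO_x\to\cO_{Z_x}$ and to the kernel of the surjection $\cO_{Z_x}\to\cO_x$. The
two long exact sequences give
$$
\calH^a(T\cO_x)\hookrightarrow\calH^a(\cplx E)\,,\qquad
\calH^b(\cplx E)\twoheadrightarrow\calH^b(T\cO_x)\,.
$$
Hence $a=b=0$ and $T\cO_x$ is a subsheaf of $\cplx E$. The claim for any $\cF$
follows by induction on the length.

(2) By \eqref{e:adj}, $\Hom^i(S\calL,\cO_x)\simeq\Hom^i(\calL,T\cO_x)$. This
space is zero for $i\ne0$, and for $i=0$ its dimension is the length of
$T\cO_x$. We conclude by Lemma \ref{l:minimal}, since $X$ is connected.
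\end{proof}

\subsection{A trace formula}

Let $W\subset X$ be a closed subscheme supported at a point $x$, and let
$B=\Gamma(\cO_W)$. Two rings act on $\Gamma(T\cO_W)$. The ring $\cO_{X,x}$ acts
because $T\cO_W$ is a sheaf supported at $x$. The ring $B$ acts by
functoriality: an element $\beta\in B$ is an endomorphism of $\cO_W$, and it
acts as $T(\beta)$. The two actions commute. We do not know yet that a function
$f$ acts in the same way as its restriction $f_{\vert W}\in B$, but we can show
that the two operators have the same trace.

\begin{lem}\label{l:trace}
Assume condition (1) of Definition \ref{d:simple}. Then $\Gamma(T\cO_W)$ is a
free $B$-module of rank $r$, and for every $f\in\cO_{X,x}$ one has
$$
\tr_B\bigl(f\colon\Gamma(T\cO_W)\to\Gamma(T\cO_W)\bigr)=r\,f_{\vert W}\,.
$$
\end{lem}

\begin{proof}
Let $\cV=S\cO_X$, a locally free sheaf of rank $r$. For coherent sheaves $\cF$
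supported at a point, \eqref{e:adj} gives a natural isomorphism
\begin{equation}\label{e:rep}
\Hom(\cV,\cF)\simeq\Gamma(T\cF)\,.
\end{equation}
By naturality it is $B$-linear for $\cF=\cO_W$. So $\Gamma(T\cO_W)$ is the dual
of the free $B$-module $\cV_{\vert W}$.

We now realise the action of $f$ by an endomorphism of $\cV$. Since $X$ is
projective, $f=s/t$ for two global sections $s,t\colon\calL^{-1}\to\cO_X$ of a
line bundle $\calL$, with $t(x)\ne0$. Let $U$ be the open set where $t\neq0$,
and regard $f$ as a function on $U$. Consider the morphisms of locally free
sheaves
$$
S(s),\,S(t)\colon S(\calL^{-1})\to\cV\,.
$$
Under \eqref{e:adj}, composition with $S(s)$ or $S(t)$ corresponds to
composition with $s$ or $t$. For $z\in U$, composition with $t$ is a bijection
$\Hom(\cO_X,T\cO_z)\to\Hom(\calL^{-1},T\cO_z)$, because $T\cO_z$ is supported at
$z$. Hence $S(t)$ is bijective on the fibre at each $z\in U$, and we may define
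$$
\theta=S(s)\circ S(t)^{-1}\colon\cV_{\vert U}\to\cV_{\vert U}\,.
$$
Let $\cF$ be supported at a point of $U$, and let $\phi\colon\cV\to\cF$
correspond to $\sigma\in\Gamma(T\cF)$. Then
$(\phi\circ\theta)\circ S(t)=\phi\circ S(s)$ corresponds to
$\sigma\circ s=(f\sigma)\circ t$, so that $\phi\circ\theta$ corresponds to
$f\sigma$. In other words, \eqref{e:rep} identifies the action of $f$ with the
transpose of $\theta$.

Taking $\cF=\cO_W$, we see that the trace in the statement is
$(\tr\theta)_{\vert W}$. Taking $\cF=\cO_z$ with $z\in U$, we see that
$(\tr\theta)(z)$ is the trace of $f$ on the $r$-dimensional vector space
$\Gamma(T\cO_z)$. This equals $rf(z)$, since $f-f(z)$ acts nilpotently. The
regular functions $\tr\theta$ and $rf$ thus agree at every point of $U$. As $U$
is reduced, they are equal.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{t:main}
Let $X$ and $Y$ be projective schemes over an algebraically closed field of
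characteristic zero, with $X$ integral and Cohen-Macaulay. Suppose that
$\cplx K\in\cdbc{X\times Y}$ has finite projective dimension over each factor.
The integral functor $\Phi\colon\cdbc X\to\cdbc Y$ with kernel $\cplx K$ is
fully faithful if and only if $\cplx K$ is strongly simple over $X$.
\end{thm}

\begin{proof}
Suppose that $\Phi$ is fully faithful. Every point carries an l.c.i.~zero cycle
because $X$ is Cohen-Macaulay. Condition (1) of Definition \ref{d:simple} holds
for any choice of them by \eqref{e:local}, and condition (2) is clear.

Suppose now that $\cplx K$ is strongly simple. We have to prove that the unit
$\eta\colon\Id\to T$ is an isomorphism. We first show that the integer $r$ of
Proposition \ref{p:points} is one, and then pass from points to arbitrary
objects.

\medskip\noindent
a) \emph{One has $r=1$.}

\medskip
Fix a point $x$ and put $\cN=T\cO_x$. The space
$\Hom(\cO_x,\cN)\simeq\Hom(\Phi\cO_x,\Phi\cO_x)$ is one-dimensional. It is
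spanned by $\eta_{\cO_x}$, which corresponds to the identity. In particular
$r\ge1$.

Assume that $r\ge2$, and choose a subsheaf of $\cN$ of length two which contains
the image of $\eta_{\cO_x}$. It is not isomorphic to $\cO_x\oplus\cO_x$, because
$\dim\Hom(\cO_x,\cN)=1$. It is therefore cyclic, that is, isomorphic to $\cO_W$
for a subscheme $W$ supported at $x$ with $\Gamma(\cO_W)=k[\epsilon]$,
$\epsilon^2=0$. We may take for $\epsilon$ the element which corresponds to
$\eta_{\cO_x}(1)$. We then have an exact sequence
$$
0\to\cO_x\xrightarrow{\ \iota\ }\cO_W\xrightarrow{\ q\ }\cO_x\to0\,,
\qquad\iota\circ q=\epsilon\,,
$$
and a morphism $u\colon\cO_W\to\cN$ with $u\circ\iota=\eta_{\cO_x}$. The adjoint
$v\colon\Phi\cO_W\to\Phi\cO_x$ of $u$ satisfies $v\circ\Phi(\iota)=\Id$. Hence
$H(v)$ splits the exact sequence of $\cO_X$-modules
$$
0\to\cN\xrightarrow{T(\iota)}T\cO_W\xrightarrow{T(q)}\cN\to0\,.
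$$
Since $T(\epsilon)=T(\iota)\circ T(q)$, the map
$w\mapsto T(q)(w)\otimes1+H(v)(w)\otimes\epsilon$ is an isomorphism
$$
\Gamma(T\cO_W)\simeq\Gamma(\cN)\otimes_kk[\epsilon]
$$
under which $\cO_{X,x}$ acts on the first factor and $k[\epsilon]$ on the
second.

Let $f\in\cO_{X,x}$ be a lift of $\epsilon$. It acts nilpotently on
$\Gamma(\cN)$, so Lemma \ref{l:trace} gives
$$
r\epsilon=\tr_{k[\epsilon]}(f\otimes1)
=\tr_k\bigl(f\colon\Gamma(\cN)\to\Gamma(\cN)\bigr)=0\,.
$$
Thus $r=0$ in $k$, which is impossible in characteristic zero.

\medskip\noindent
b) \emph{The unit $\eta$ is an isomorphism.}

\medskip
For every $x$ the sheaf $T\cO_x$ has length one. So $\Phi\cO_x\neq0$, and
$\eta_{\cO_x}$, being adjoint to the identity of $\Phi\cO_x$, is non-zero and
hence an isomorphism.

Let $\cplx P$ be perfect, and let $c\colon S\cplx P\to\cplx P$ correspond to the
identity of $\Phi\cplx P$ under \eqref{e:adj}. By naturality, \eqref{e:adj}
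identifies the two maps
\begin{align*}
\Hom(\cplx P,\cplx F)&\to\Hom(S\cplx P,\cplx F)\,,& g&\mapsto g\circ c\,,\\
\Hom(\cplx P,\cplx F)&\to\Hom(\cplx P,T\cplx F)\,,&
g&\mapsto\eta_{\cplx F}\circ g\,,
\end{align*}
since both correspond to $g\mapsto\Phi(g)$. For $\cplx F=\cO_x[i]$ the second
map is bijective, and hence so is the first. By Lemma \ref{l:minimal} the cone
of $c$ is zero. Therefore both maps are bijective for every $\cplx F\in\cdbc X$.

Now fix $\cplx F$ and let $\cplx P$ run over the shifts of the sheaves
$\cO_{Z_x}$. We find that the cone $\cplx E$ of $\eta_{\cplx F}$ satisfies
$\Hom^i(\cO_{Z_x},\cplx E)=0$ for all $x$ and $i$. By \eqref{e:local} and Lemma
\ref{l:koszul}, $\cplx E=0$.
\end{proof}

The proof used condition (2) of Definition \ref{d:simple} at a single point, and
it used the characteristic only to know that $r\ne0$ in $k$. Since
$r=\dim\Hom(\Phi\cO_X,\Phi\cO_x)$ by \eqref{e:adj}, we have also proved the
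following.

\begin{cor}\label{c:charp}
Let $X$, $Y$ and $\cplx K$ be as in Theorem \ref{t:main}, but let $k$ have any
characteristic. Then $\Phi$ is fully faithful if and only if condition (1) of
Definition \ref{d:simple} holds and there is a point $x$ such that
$\Hom(\Phi\cO_x,\Phi\cO_x)=k$ and the integer $\dim\Hom(\Phi\cO_X,\Phi\cO_x)$ is
non-zero in $k$. \qed
\end{cor}

\begin{rem}
The last condition cannot be omitted. In characteristic $p$, the direct image by
the relative Frobenius morphism of a smooth projective variety of dimension
$m>0$ has a strongly simple kernel and has $r=p^m$ \cite[Rem.~1.25]{HLS07}. For
other criteria in arbitrary characteristic, one of which assumes $r=1$ from the
outset, see \cite[Thm.~3.8]{HLS09}.
\end{rem}

\end{document}
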